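\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\at}{{\rm at}}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\inn}[1]{\langle #1 \rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
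\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On a short proof of the analyticity of atomic ground states
in non-relativistic qed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasler and Lejsek proved that the ground state of a spinless atom coupled to the
quantized radiation field, and its energy, are jointly analytic in the coupling
constant, the dilation parameter and the parameter of a position dependent phase.
We give a short, self-contained proof of this theorem in its full generality, and
in particular without infrared regularization. Instead of operator theoretic
renormalization we use a convergent product of bounded similarity
transformations, one for each shell of photon momenta. Up to a factor and a
shift, it turns the Hamiltonian into the free one plus a term which is small
relative to the free excitation energy.
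\end{abstract}

\section{Introduction}

In non-relativistic quantum electrodynamics (qed) the electrons of an atom are
minimally coupled to massless photons. Because a photon can have arbitrarily
small energy, there is no gap above the ground state, and the Kato--Rellich
theory of isolated eigenvalues does not apply. It is nevertheless true that the
perturbation series in the coupling constant $g$ converges.

This was shown by Griesemer and Hasler \cite{GH} for infrared regular
interactions, and by Hasler and Herbst for the spin-boson model \cite{HH1} and
for spinless atoms \cite{HH2} without any regularization. Hasler and Lejsek
\cite{HL} then obtained joint analyticity in $g$, in the dilation parameter
$\theta$, and in the parameter $\alpha$ of the phase $e^{i\alpha\inn{x}}$. From
it they deduced that the dilated ground state decays exponentially. All these
proofs rest on the renormalization analysis of \cite{BFS,BCFS}, which iterates a
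Feshbach map on a Banach space of Wick ordered integral kernels.

A second method is Pizzo's multiscale analysis \cite{P}, in which an infrared
cutoff is lowered step by step. It was adapted to dilated Hamiltonians by Bach,
Ballesteros and Pizzo \cite{BBP}. Ballesteros, Deckert and H\"anle \cite{BDH}
used it to prove analyticity in $g$ and $\theta$ for an infrared regularized
spin-boson model. Bach, Ballesteros, K\"onenberg and Menrath \cite{BBKM} combined
it with a symmetry to construct the ground state of the unregularized
self-adjoint spin-boson model. For the ground state energy of that model there
is also a proof of analyticity by cluster expansion \cite{A}.

In this paper we reprove the main theorem of \cite{HL}, stated below as Theorem
\ref{thm:main}. The argument consists of a perturbation lemma for an isolated
eigenvalue, an estimate for one shell of photons, and an induction which follows
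two norms. It involves no Feshbach map, no Wick ordering, no spaces of kernels,
no Pauli--Fierz transformation and no a priori decay estimate. None of the
results quoted above is used.

Several ingredients are borrowed. Adding the photons shell by shell is Pizzo's
idea \cite{P}. That rotation invariance disposes of the marginal terms is the
observation of Hasler and Herbst \cite{HH2}, and our use of it is parallel to the
use of parity in \cite{BBKM}, which together with \cite{BDH} is the work closest
in method to ours. The operator which intertwines two nearby projections is
classical \cite[I-\S4.6]{K}. Iterated conjugations which block diagonalize a
Hamiltonian were used for gapped quantum chains in \cite{FP}, and for complex
coupling in \cite{DFPR}. What we add is to conjugate after every shell so that
the Hamiltonian can always be compared with the \emph{same self-adjoint}
operator, and to measure the outcome in two norms which do not increase when
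softer photons are added. This takes the place of the inductive resolvent
estimates for non-self-adjoint operators in \cite{BBP,BDH}.

Section \ref{sec:model} contains the model and the statements. The proof is
sketched in Section \ref{sec:outline} and carried out in the sections after it.

\section{Model and Statement of Results}
\label{sec:model}

Let $\HH_\at$ be the space of antisymmetric functions in $L^2([\R^3]^N)$. We
write $x=(x_1,\dots,x_N)$, $p_j=-i\nabla_{x_j}$ and $\inn{x}=(1+|x|^2)^{1/2}$.
The atom is described by $H_\at=-\Delta+V$ with a real potential $V$. For real
$\theta$ put $V_\theta(x)=V(e^\theta x)$.

\begin{hypothesis}\label{hyp:V}
\begin{enumerate}[(i)]
\item $V$ is unchanged by permutations and by simultaneous rotations of
$x_1,\dots,x_N$.
\item $V$ is $\Delta$-bounded with relative bound zero.
\item $E_\at:=\inf\sigma(H_\at)$ is a simple isolated eigenvalue.
\item The map $\theta\mapsto V_\theta(-\Delta+1)^{-1}$, with values in the
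bounded operators, continues analytically to a complex neighborhood of $0$.
\end{enumerate}
\end{hypothesis}

Let $\FF$ be the bosonic Fock space over $\hh=L^2(\R^3\times\Z_2)$, with vacuum
$\Omega$ and with creation and annihilation operators $a^*(k,\lambda)$,
$a(k,\lambda)$. The field energy is $\Hf=d\Gamma(\omega)$, where $\omega(k)=|k|$.
We fix measurable polarization vectors $\varepsilon(k,\lambda)\in\R^3$ which
complete $k/|k|$ to an orthonormal basis, a number $\beta\in\R$, and a radial
ultraviolet cutoff $\kappa:\R^3\to\C$. For real $\theta$ put
$\kappa_\theta(k)=\kappa(e^{-\theta}k)$.

\begin{hypothesis}\label{hyp:kappa}
The maps $\theta\mapsto\omega^{-1/2}\kappa_\theta\in\hh$,
$\theta\mapsto\omega^{-1}\kappa_\theta\in\hh$ and
$\theta\mapsto\kappa_\theta\in L^\infty(\R^3)$ continue analytically to a complex
neighborhood of $0$.
\end{hypothesis}

For $s=(g,\theta,\alpha)\in\C^3$ near $0$ we set
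$f_s=g\kappa_\theta/\sqrt{2\omega}$ and
$\widetilde f_s=\overline{f_{\bar s}}$, and
\begin{align}
\Af(y)&=\sum_{\lambda}\int_{\R^3}\varepsilon(k,\lambda)
\Big[f_s(k)e^{-i\beta k\cdot y}a^*(k,\lambda)
+\widetilde f_s(k)e^{i\beta k\cdot y}a(k,\lambda)\Big]dk ,\label{eq:A}\\
\pi_j&=p_j-\alpha x_j\inn{x}^{-1}.\nonumber
\end{align}
In the notation of \cite{HL}, $\Af=ge^\theta A_\theta$. The Hamiltonian acts in
$\HH=\HH_\at\otimes\FF$, has domain $\DD=\DD(-\Delta+\Hf)$, and is given by
\begin{equation}\label{eq:H}
H_g(\theta,\alpha)=e^{-2\theta}\sum_{j=1}^N\big(\pi_j+\Af(x_j)\big)^2
+V_\theta+e^{-\theta}\Hf .
\end{equation}
Since $k\cdot\varepsilon(k,\lambda)=0$, the square equals
$\pi_j^2+2\Af(x_j)\cdot\pi_j+\Af(x_j)^2$. For real $s$, the operator \eqref{eq:H}
arises from the Pauli--Fierz Hamiltonian $H_g(0,0)$ by a unitary dilation
followed by conjugation with $F(\alpha)=e^{i\alpha\inn{x}}$.

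We write $D_r=\{z\in\C:|z|<r\}$. The following is \cite[Theorem 2.8]{HL}. Its
special case $\alpha=0$ is \cite[Theorem 2.6]{HL}.

\begin{theorem}\label{thm:main}
Under Hypotheses \ref{hyp:V} and \ref{hyp:kappa} there are
$g_{\rm b},\theta_{\rm b},\alpha_{\rm b}>0$ with the following property. On
$\mathbb B=D_{g_{\rm b}}\times D_{\theta_{\rm b}}\times D_{\alpha_{\rm b}}$ one
can choose an eigenvalue $E_g(\theta,\alpha)$ of $H_g(\theta,\alpha)$ and a
corresponding eigenvector $\psi_g(\theta,\alpha)\neq0$ such that
\begin{enumerate}[(i)]
\item $E_g(\theta,\alpha)$ and $\psi_g(\theta,\alpha)$ are analytic functions of
$(g,\theta,\alpha)\in\mathbb B$;
\item at real points of $\mathbb B$ the eigenvalue is simple and equal to
$\inf\sigma(H_g(\theta,\alpha))$.
\end{enumerate}
\end{theorem}

\begin{remark}
Hypothesis 1 of \cite{HL} asks in addition that $V_\theta$ be infinitesimally
$\Delta$-bounded uniformly in $\theta$. We shall not need this.
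\end{remark}

The decay estimate \cite[Corollary 2.14]{HL} follows by a version of the argument
of O'Connor \cite{O} and Combes and Thomas \cite{CT}.

\begin{corollary}
If $(g,\theta)\in D_{g_{\rm b}}\times D_{\theta_{\rm b}}$ and
$0\le a<\alpha_{\rm b}$, then $e^{a\inn{x}}\psi_g(\theta,0)\in\HH$.
\end{corollary}

\begin{proof}
Abbreviate $\psi_\alpha=\psi_g(\theta,\alpha)$, and let $\eta,\eta'\in\HH$ have
bounded support in $x$. Both sides of
\[
\inn{\eta',F(\alpha)\psi_0}\inn{\eta,\psi_\alpha}
=\inn{\eta,F(\alpha)\psi_0}\inn{\eta',\psi_\alpha}
\]
are analytic on $\mathbb B$. They agree at real points, where $F(\alpha)\psi_0$
and $\psi_\alpha$ are proportional by (ii). So they agree everywhere. Take
$\alpha=-ia$ and choose $\eta$ with $\inn{\eta,\psi_\alpha}\ne0$. As $\eta'$ is
arbitrary, $e^{a\inn{x}}\psi_0$ is a multiple of $\psi_{-ia}\in\HH$.
\end{proof}

\section{Outline of the Proof}
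\label{sec:outline}

Our reference operator is
\[
L=H_\at-E_\at+\Hf\ \ge 0 .
\]
It is self-adjoint on $\DD$ and does not depend on $s$. Its kernel is spanned by
$\Phi=\varphi_\at\otimes\Omega$, where $\varphi_\at$ is the normalized atomic
ground state. We write $e^\theta H_g(\theta,\alpha)=E_\at+L+W$, so that
\begin{equation}\label{eq:W}
W=\Big[e^{-\theta}\sum_j\pi_j^2+\Delta+e^\theta V_\theta-V\Big]
+e^{-\theta}\sum_j\Big[2\Af(x_j)\cdot\pi_j+\Af(x_j)^2\Big].
\end{equation}

Choose $\rho_0\in(0,1]$ not larger than the gap of $H_\at$ above $E_\at$, and put
\[
\rho_n=10^{-4n}\rho_0 ,\qquad n\ge0 .
\]
Let $\HH_n$ be the tensor product of $\HH_\at$ with the Fock space of the photons
with $|k|\ge\rho_n$. It is a tensor factor of $\HH_{n+1}$ and of $\HH$. An
operator on $\HH_n$ is regarded as an operator on these larger spaces by
tensoring with the identity. The one exception is $L$, which always contains the
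energy of all photons of the space under consideration. On $\HH_n$ it has a
one-dimensional kernel and no spectrum in $(0,\rho_n)$.

Define $\Af_n$ by restricting the integral \eqref{eq:A} to $|k|\ge\rho_n$, and
$W_n$ by inserting $\Af_n$ into \eqref{eq:W}. For $k\ne0$ and a unit vector
$u\in\R^3$ orthogonal to $k$, define the \emph{current}
\begin{equation}\label{eq:J}
J_n(k,u)=\sum_{j=1}^N e^{-i\beta k\cdot x_j}\,u\cdot\big(\pi_j+\Af_n(x_j)\big).
\end{equation}
Both $W_n$ and $J_n$ act in $\HH_n$. The current is the operator to which the
photons of the next shell couple linearly.

We shall construct bounded invertible operators $S_n$ on $\HH_n$ with
\[
S_n^{-1}(L+W_n)S_n=\mu_n+L+K_n,\qquad \mu_n\in\C,
\]
where $K_n$ is small compared with $L$ itself, and not merely with $L+1$. On
general grounds the next shell adds a perturbation of size $O(g)$ relative to
$L+\rho_{n+1}$, and this is not summable in $n$. However, by rotation invariance
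$S_n^{-1}J_nS_n$ has expectation zero in $\Phi$. This gains a factor
$\rho_n^{1/2}=100^{-n}\rho_0^{1/2}$ at the price of a numerical constant in each
step. The price is at most $50^n$ after $n$ steps, so the perturbations are
$O(2^{-n}g)$ and the $S_n$ converge.

Section \ref{sec:sym} describes the symmetry and Section \ref{sec:ban} the norms.
Section \ref{sec:block} contains the perturbation lemma, Section \ref{sec:iter}
the induction, and Section \ref{sec:main} the passage to the limit. The usual
relative bounds on $W$ are recalled in Appendix \ref{app}.

From now on Hypotheses \ref{hyp:V} and \ref{hyp:kappa} are in force, and $s$ lies
in a polydisc $D_1\times D_{\theta_0}\times D_1$ such that the continuations in
these hypotheses exist near $\overline{D_{\theta_0}}$. The letter $C$ stands for
constants which do not depend on $s$, $n$, $k$, $u$ or on the variable $r$
introduced below. Terms which belong to a single electron are estimated in
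$L^2([\R^3]^N)\otimes\FF$.

\section{Symmetries}
\label{sec:sym}

We use the action of $SO(3)$ from \cite{HH2}. Identify $h\in\hh$ with the
transversal vector field $\sum_\lambda h(k,\lambda)\varepsilon(k,\lambda)$. A
rotation $R$ acts on such fields by $h\mapsto Rh(R^{-1}\cdot)$, on $\FF$ by
second quantization, and on $\HH_\at$ by substituting $R^{-1}x_j$ for $x_j$. Let
$\UU(R)$ be the resulting unitary operator on $\HH$. Since rotations preserve
$|k|$, it factorizes along with $\HH$, and so it acts on every $\HH_n$.

\begin{lemma}\label{lem:sym}
Every $\UU(R)$ commutes with $L$ and $W_n$. If $R$ is the rotation by the angle
$\pi$ about the axis $k$, then $\UU(R)J_n(k,u)\UU(R)^*=-J_n(k,u)$.
\end{lemma}

\begin{proof}
$V_\theta$, $f_s$ and $\widetilde f_s$ are rotation invariant for real $s$, hence
for all $s$ by the identity theorem. For $y,v\in\R^3$, the creation part of
$v\cdot\Af_n(y)$ belongs to the vector field
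\[
q\mapsto 1_{|q|\ge\rho_n}f_s(q)e^{-i\beta q\cdot y}\big(v-|q|^{-2}(q\cdot v)q\big),
\]
and the annihilation part to the same field with $\bar s$ in place of $s$. The
action of $R$ replaces $(y,v)$ by $(Ry,Rv)$. On the electrons, conjugation with
$\UU(R)$ replaces $x_j,p_j$ by $R^{-1}x_j,R^{-1}p_j$. Thus it takes $v\cdot x_j$,
$v\cdot\pi_j$, $v\cdot\Af_n(x_j)$ to $Rv\cdot x_j$, $Rv\cdot\pi_j$,
$Rv\cdot\Af_n(x_j)$. This proves the first claim and shows that
$\UU(R)J_n(k,u)\UU(R)^*=J_n(Rk,Ru)$. For the rotation in the second claim,
$Rk=k$ and $Ru=-u$.
\end{proof}

\section{Banach Spaces of Forms}
\label{sec:ban}

In this section and the next, $L$ is any nonnegative self-adjoint operator in a
Hilbert space $\KK$. Let $P$ be the orthogonal projection onto $\ker L$ and
$\Pb=1-P$. We say that $L$ \emph{has gap} $\rho>0$ if $P$ has rank one and
$L\ge\rho\Pb$.

On the form domain $\QQ=\DD(L^{1/2})$ we have the equivalent norms
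\[
\|\chi\|_r=\|(L+r)^{1/2}\chi\|,\qquad r>0 .
\]
As usual $\QQ\subset\KK\subset\QQ^*$. By a \emph{form} we mean a bounded operator
$T:\QQ\to\QQ^*$.

\begin{definition}
For a form $T$ and $r>0$ let
\[
|T|_r=\sup_{\chi,\chi'\ne0}\frac{|\inn{\chi',T\chi}|}{\|\chi'\|_r\|\chi\|_r},
\qquad
|T|_0=\sup_{r>0}|T|_r,
\qquad
[T]=\sup_{r>0}r^{1/2}|T|_r .
\]
The last two may be infinite. Let $\Alg$ be the algebra of bounded operators $X$
on $\KK$ such that $X$ and $X^*$ map $\QQ$ into itself. For $\rho>0$ let
$\|X\|_{\ge\rho}$ be the smallest number $a$ such that
\[
\|X\chi\|_r\le a\|\chi\|_r\quad\text{and}\quad\|X^*\chi\|_r\le a\|\chi\|_r
\qquad\text{for all }r\ge\rho,\ \chi\in\QQ .
\]
\end{definition}

The number $|T|_r$ decreases in $r$. Each $\|\cdot\|_{\ge\rho}$ makes $\Alg$ a
Banach algebra, and letting $r\to\infty$ gives $\|X\|\le\|X\|_{\ge\rho}$.
Elements of $\Alg$ act on $\QQ^*$ by duality, and
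\begin{equation}\label{eq:prod}
|XTY|_r\le\|X\|_{\ge\rho}\,|T|_r\,\|Y\|_{\ge\rho}\qquad(r\ge\rho).
\end{equation}
Finally, $|T|_0<\infty$ means that
$|\inn{\chi',T\chi}|\le|T|_0\|L^{1/2}\chi'\|\|L^{1/2}\chi\|$. In particular it
implies $TP=PT=0$.

The first lemma says that adding free photons costs nothing.

\begin{lemma}\label{lem:tensor}
Let $h\ge0$ be self-adjoint in a second Hilbert space, and define the norms on
the tensor product by means of $L\otimes1+1\otimes h$. Then
$|T\otimes1|_r\le|T|_r$ for $r\ge0$, $[T\otimes1]\le[T]$, and
$\|X\otimes1\|_{\ge\rho}\le\|X\|_{\ge\rho}$.
\end{lemma}

\begin{proof}
By the spectral theorem we may assume that $h$ is multiplication by a function
$h(t)\ge0$. Then $\|\chi\|_r^2=\int\|\chi(t)\|_{r+h(t)}^2\,dt$. The claims follow
from $|T|_{r+h(t)}\le|T|_r$ and the Schwarz inequality.
\end{proof}

The second lemma says that, in the presence of a gap $\rho$, it is enough to
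consider $r\ge\rho$, provided the appropriate blocks of $T$ vanish.

\begin{lemma}\label{lem:gap}
Suppose that $L$ has gap $\rho$, and let $T$ be a form.
\begin{enumerate}[(a)]
\item If $T=\Pb T\Pb$, then $|T|_0\le2|T|_\rho$.
\item If $PTP=0$, then $[T]\le3\sup_{r\ge\rho}r^{1/2}|T|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $0<r\le\rho$ needs attention. For such $r$,
\[
\|\Pb\chi\|_\rho\le\sqrt2\,\|\chi\|_r ,\qquad
\|P\chi\|_\rho\le\|\chi\|_\rho\le(\rho/r)^{1/2}\|\chi\|_r .
\]
The first inequality gives (a). For (b) write $T=T\Pb+\Pb TP$. Each summand
contains one factor $\Pb$, so $|T|_r\le2\sqrt2\,(\rho/r)^{1/2}|T|_\rho$.
\end{proof}

\section{Block Diagonalization}
\label{sec:block}

The next lemma is regular perturbation theory, with estimates that do not depend
on the size of the gap. Put $c=1040$.

\begin{lemma}\label{lem:block}
Suppose that $L$ has gap $\rho$. Let $K$ and $D$ be forms with $|K|_0\le1/16$ and
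$\delta:=|D|_\rho\le1/c$. Then there are an invertible $U\in\Alg$, a number $\mu$
and a form $K'$ such that
\[
U^{-1}(L+K+D)U=\mu+L+K'
\]
and
\[
\|U^{\pm1}-1\|_{\ge\rho}\le c\delta,\qquad
|\mu|\le c\delta\rho,\qquad
|K'-K|_0\le c\delta .
\]
If $K$ and $D$ depend analytically on a parameter, so do $U$, $\mu$ and $K'$. A
unitary operator which commutes with $L$, $K$ and $D$ also commutes with $U$ and
$K'$.
\end{lemma}

\begin{proof}
We give $\QQ$ the norm $\|\cdot\|_\rho$ and $\QQ^*$ the dual norm. If
$|z|=\rho/2$, then $|\lambda-z|\ge(\lambda+\rho)/4$ for all
$\lambda\in\{0\}\cup[\rho,\infty)$. Hence $(L-z)^{-1}:\QQ^*\to\QQ$ has norm at
most $4$. By the Neumann series,
\[
G_0(z)=(L+K-z)^{-1}\qquad\text{and}\qquad G(z)=(L+K+D-z)^{-1}
\]
exist as maps $\QQ^*\to\QQ$ and have norm at most $8$. The Riesz projection
\[
P'=-\frac1{2\pi i}\oint_{|z|=\rho/2}G(z)\,dz
\]
commutes with $L+K+D$. The same integral with $G_0$ in place of $G$ equals $P$.
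Indeed $KP=PK=0$, and on the range of $\Pb$ the Neumann series for $G_0(z)$
converges for all $|z|\le\rho/2$. From $G-G_0=-GDG_0$ we conclude that
$P'-P:\QQ^*\to\QQ$ has norm at most $32\delta\rho$.

Following \cite[I-\S4.6]{K}, let
\[
U=P'P+(1-P')(1-P)=1+X,\qquad X=(P'-P)(2P-1).
\]
Then $UP=P'U$. As maps $\QQ^*\to\QQ$, both $X$ and $X^*$ have norm at most
$32\delta\rho$. For $r\ge\rho$ we have
$\|\chi\|_r\le(r/\rho)^{1/2}\|\chi\|_\rho$ and
$\|\chi\|_{\QQ^*}\le(\rho r)^{-1/2}\|\chi\|_r$. Therefore
$\|X\|_{\ge\rho}\le32\delta$. It follows that $U$ is invertible, that
$\|U^{-1}-1\|_{\ge\rho}\le64\delta$, and that $\|U^{\pm1}\|_{\ge\rho}\le2$.

Now consider
\[
Y:=U^{-1}(L+K+D)U-(L+K)=U^{-1}\big(DU+(L+K)X-X(L+K)\big).
\]
By \eqref{eq:prod} and $|L+K|_\rho\le2$ we have $|Y|_\rho\le260\,\delta$. Because
$U^{-1}P'U=P$, the form $Y$ commutes with $P$. Because $P$ has rank one,
$YP=PY=\mu P$ for some number $\mu$, and $|\mu|\le\rho|Y|_\rho$. Thus
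$Y-\mu=\Pb(Y-\mu)\Pb$, and Lemma \ref{lem:gap}(a) gives
\[
|Y-\mu|_0\le2|Y-\mu|_\rho\le4|Y|_\rho\le c\delta .
\]
We set $K'=K+Y-\mu$. The statements on analyticity and on unitaries can be read
off from the formulas for $P'$, $U$ and $Y$.
\end{proof}

\section{Iteration}
\label{sec:iter}

We return to the spaces $\HH_n$, on which $L$ has gap $\rho_n$. By Lemma
\ref{lem:basic} in the appendix, $W_n$ and $J_n(k,u)$ are forms. We first
estimate the effect of one shell.

\begin{lemma}\label{lem:shell}
Let $n\ge1$. Let $S$ be an invertible element of the algebra $\Alg$ of
$\HH_{n-1}$ with $\|S^{\pm1}\|\le2$, and suppose that
$[S^{-1}J_{n-1}(k,u)S]\le\gamma$ for all $k,u$. Then, on $\HH_n$,
\begin{align}
|S^{-1}(W_n-W_{n-1})S|_{\rho_n}&\le C|g|\,\rho_n^{1/2}(\gamma+1),\label{eq:dW}\\
r^{1/2}\,|S^{-1}(J_n(k,u)-J_{n-1}(k,u))S|_r&\le C\qquad(r\ge\rho_n),\label{eq:dJ}
\end{align}
where $C$ does not depend on $S$ or $\gamma$.
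\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $\xi=(k,\lambda)$ with $\rho_n\le|k|<\rho_{n-1}$, and
let $\NN$ be the number of photons in $\Sigma$. It commutes with $S$ and $L$. If
$L'$ denotes the operator $L$ of $\HH_{n-1}$, tensored with the identity, then
\begin{equation}\label{eq:LN}
L'+\rho_n(\NN+1)\le L+\rho_n .
\end{equation}
Since $\kappa_\theta$ is bounded and $\rho_{n-1}=10^4\rho_n$,
\begin{equation}\label{eq:f}
\|f_s\|_{L^2(\Sigma)}+\|\widetilde f_s\|_{L^2(\Sigma)}\le C|g|\rho_n .
\end{equation}
Put $B_j=\Af_n(x_j)-\Af_{n-1}(x_j)$. If $B$ is a component of $B_j$ or the
adjoint of a component, then \eqref{eq:f} and \eqref{eq:LN} give
\begin{equation}\label{eq:B}
\|BS\chi\|+\|B(S^{-1})^*\chi\|\le C|g|\rho_n\|(\NN+1)^{1/2}\chi\|
\le C|g|\rho_n^{1/2}\|\chi\|_{\rho_n}.
\end{equation}
We have $J_n-J_{n-1}=\sum_je^{-i\beta k\cdot x_j}u\cdot B_j$. So \eqref{eq:dJ}
follows from \eqref{eq:B} and $\|(S^{-1})^*\chi'\|\le2r^{-1/2}\|\chi'\|_r$.

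To prove \eqref{eq:dW}, note that $B_j$ commutes with $\Af_{n-1}(x_j)$, so that
\[
e^\theta(W_n-W_{n-1})=\sum_jB_j^2+2\sum_jB_j\cdot\big(\pi_j+\Af_{n-1}(x_j)\big).
\]
By \eqref{eq:B} the first sum contributes at most $C|g|^2\rho_n$ to
\eqref{eq:dW}. The second sum, conjugated with $S$, is the form
\begin{equation}\label{eq:lin}
\int_\Sigma\Big(T_+(\xi)\otimes a^*(\xi)+T_-(\xi)\otimes a(\xi)\Big)d\xi ,
\end{equation}
where
\[
T_+(\xi)=f_s(k)\,S^{-1}J_{n-1}(k,\varepsilon(\xi))S,\qquad
T_-(\xi)=\widetilde f_s(k)\,S^{-1}J_{n-1}(-k,\varepsilon(\xi))S .
\]
The creation term in \eqref{eq:lin} raises $\NN$ by one. Let $\chi,\chi'\in\QQ$
satisfy $\NN\chi=m\chi$ and $\NN\chi'=(m+1)\chi'$. Choose $r=(m+1)\rho_n$ and put
$\Lambda=(L'+r)^{1/2}$. By assumption
$|T_+(\xi)|_r\le\gamma r^{-1/2}|f_s(k)|$ on $\HH_{n-1}$, and $\Lambda$ commutes
with $a(\xi)$. Hence
\begin{align*}
\Big|\int_\Sigma\inn{a(\xi)\chi',T_+(\xi)\chi}\,d\xi\Big|
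&\le\gamma r^{-1/2}\int_\Sigma|f_s(k)|\,\|a(\xi)\Lambda\chi'\|\,d\xi\ \|\Lambda\chi\|\\
&\le\gamma r^{-1/2}\|f_s\|_{L^2(\Sigma)}(m+1)^{1/2}\|\Lambda\chi'\|\,\|\Lambda\chi\|\\
&\le C|g|\rho_n^{1/2}\gamma\,\|\chi'\|_{\rho_n}\|\chi\|_{\rho_n},
\end{align*}
where the last line uses \eqref{eq:f} and \eqref{eq:LN}. The eigenspaces of $\NN$
are orthogonal with respect to $\|\cdot\|_{\rho_n}$. Summing over $m$ with the
Schwarz inequality therefore gives the same bound for all $\chi,\chi'\in\QQ$. The
annihilation term is the adjoint of a creation term with $T_-^*$ in place of
$T_+$, and $[T_-^*]=[T_-]$. It thus obeys the same bound.
\end{proof}

To start the induction we put $S_{-1}=1$ and let $\mu_{-1}$, $K_{-1}$, $W_{-1}$
and $J_{-1}$ be zero.

\begin{proposition}\label{prop:iter}
There are a polydisc $\mathbb B\subset\C^3$ centered at $0$ and a constant $b$
such that the following holds. For $s\in\mathbb B$ and $n\ge0$ there are, on
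$\HH_n$, an invertible $U_n\in\Alg$, a number $\mu_n$ and a form $K_n$. They are
analytic in $s$ and commute with all rotations, and with $S_n=S_{n-1}U_n$,
\begin{gather}
S_n^{-1}(L+W_n)S_n=\mu_n+L+K_n,\label{eq:I1}\\
\max\big\{\|U_n^{\pm1}-1\|_{\ge\rho_n},\ |\mu_n-\mu_{n-1}|,\
|K_n-K_{n-1}|_0\big\}\le2^{-n-5},\label{eq:I2}\\
[S_n^{-1}J_n(k,u)S_n]\le50^n\,b\qquad\text{for all }k,u.\label{eq:I3}
\end{gather}
\end{proposition}

\begin{proof}
We begin with two observations. First, $S_n$ commutes with the energy of the
photons with $|k|<\rho_n$. So \eqref{eq:I1} remains true on $\HH_{n+1}$ and on
$\HH$. Second, by Lemma \ref{lem:tensor} the bounds \eqref{eq:I2} and
\eqref{eq:I3} remain true on these spaces as well. If \eqref{eq:I2} holds up to
$n$, then
\begin{equation}\label{eq:cons}
|K_n|_0\le\tfrac1{16},\qquad\|S_n^{\pm1}\|_{\ge1}\le e^{1/16}<2 .
\end{equation}

Let $n\ge0$, and assume that the construction has been carried out for all
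smaller indices. On $\HH_n$ define
\[
D=S_{n-1}^{-1}(W_n-W_{n-1})S_{n-1},\qquad
Z=S_{n-1}^{-1}\big(J_n(k,u)-J_{n-1}(k,u)\big)S_{n-1}.
\]
There is a constant $C_1$, independent of $n$, $b$ and $\mathbb B$, such that
\begin{equation}\label{eq:Z}
r^{1/2}|Z|_r\le C_1\qquad(r\ge\rho_n).
\end{equation}
For $n\ge1$ this is \eqref{eq:dJ}. For $n=0$ it follows from Lemma
\ref{lem:basic}(c), since $\|\chi\|_1\le\rho_0^{-1/2}\|\chi\|_r$ and
$\|\chi'\|\le r^{-1/2}\|\chi'\|_r$. We fix $b=24\,C_1$.

Next we claim that $\mathbb B$ can be chosen, independently of $n$, so that
\begin{equation}\label{eq:D}
c\,|D|_{\rho_n}\le2^{-n-5}.
\end{equation}
For $n=0$ we have $|D|_{\rho_0}\le\rho_0^{-1}|W_0|_1$, which tends to zero as
$s\to0$ by Lemma \ref{lem:basic}(a). For $n\ge1$, \eqref{eq:dW} and
\eqref{eq:I3} give
\[
|D|_{\rho_n}\le C|g|\,100^{-n}\,(50^{n-1}b+1)\le C(b+1)\,|g|\,2^{-n},
\]
and it suffices to take $|g|$ small.

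On $\HH_n$ we have $S_{n-1}^{-1}(L+W_n)S_{n-1}=\mu_{n-1}+L+K_{n-1}+D$. The forms
$K_{n-1}$ and $D$ are analytic in $s$ and rotation invariant, by the induction
hypothesis and Lemmas \ref{lem:basic} and \ref{lem:sym}. By \eqref{eq:cons} and
\eqref{eq:D} we may apply Lemma \ref{lem:block} to them, with $\rho=\rho_n$. Put
$U_n=U$, $\mu_n=\mu_{n-1}+\mu$ and $K_n=K'$. These are analytic and rotation
invariant, and they satisfy \eqref{eq:I1} and \eqref{eq:I2}.

It remains to prove \eqref{eq:I3}. Let $T=S_n^{-1}J_n(k,u)S_n$, let $P$ be the
projection onto $\ker L$ in $\HH_n$, and let $R$ be the rotation by $\pi$ about
$k$. The unitary $\UU(R)$ commutes with $S_n$ and $P$. By Lemma \ref{lem:sym},
conjugation with it changes the sign of $PTP$. But $PTP$ is a multiple of $P$,
because $P$ has rank one. Hence
\[
PTP=0 .
\]
Since $T=U_n^{-1}\big(S_{n-1}^{-1}J_{n-1}(k,u)S_{n-1}+Z\big)U_n$ and
$\|U_n^{\pm1}\|_{\ge\rho_n}\le2$, Lemma \ref{lem:gap}(b), \eqref{eq:prod} and
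\eqref{eq:Z} yield
\[
[T]\le3\cdot4\,\big([S_{n-1}^{-1}J_{n-1}(k,u)S_{n-1}]+C_1\big).
\]
The right side equals $b/2$ for $n=0$. For $n\ge1$ it is at most
$12\cdot50^{n-1}b+b/2\le50^nb$.
\end{proof}

\section{Main Theorem}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mathbb B$ from Proposition \ref{prop:iter}. By Lemma \ref{lem:basic}(a) we
may shrink it so that
\begin{equation}\label{eq:small}
\|W(L+1)^{-1}\|\le\tfrac12,\qquad|W|_1\le\tfrac12 .
\end{equation}
From now on everything acts on $\HH$. By \eqref{eq:I2} and \eqref{eq:cons}, the
sequences $S_n$ and $S_n^{-1}$ converge in $\|\cdot\|_{\ge1}$, the sequence $K_n$
converges in $|\cdot|_0$, and $\mu_n$ converges, all uniformly on $\mathbb B$.
The limits $S$, $S^{-1}$, $K$ and $\mu$ are therefore analytic. Since
$|W_n-W|_1\to0$ by Lemma \ref{lem:basic}(b), we may pass to the limit in
\eqref{eq:I1} and obtain the identity of forms
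\begin{equation}\label{eq:normal}
S^{-1}(L+W-\mu)S=L+K,\qquad|K|_0\le\tfrac1{16}.
\end{equation}

By \eqref{eq:small}, the operator $1+L+W$ is a bijection from $\DD$ onto $\HH$,
and the form $1+L+W$ is injective on $\QQ$. Consequently
\begin{equation}\label{eq:dom}
\chi\in\QQ\ \text{ and }\ (L+W)\chi\in\HH\quad\Longrightarrow\quad\chi\in\DD .
\end{equation}

(i) Define
\[
\psi_g(\theta,\alpha)=S\Phi,\qquad E_g(\theta,\alpha)=e^{-\theta}(E_\at+\mu).
\]
Both are analytic on $\mathbb B$, and $S\Phi\neq0$. Since $(L+K)\Phi=0$,
\eqref{eq:normal} gives $(L+W-\mu)S\Phi=0$, and $S\Phi\in\DD$ by \eqref{eq:dom}.
As $L+W-\mu=e^\theta\big(H_g(\theta,\alpha)-E_g(\theta,\alpha)\big)$, this is the
eigenvalue equation.

(ii) Let $\chi\in\DD$ be any eigenvector for $E_g(\theta,\alpha)$. Then
$\eta=S^{-1}\chi$ satisfies $(L+K)\eta=0$, so that
\[
\|L^{1/2}\eta\|^2=|\inn{\eta,K\eta}|\le\tfrac1{16}\|L^{1/2}\eta\|^2 .
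\]
Hence $\eta\in\ker L=\C\Phi$, and the eigenspace is one-dimensional. For $r>0$
the form $L+K+r$ is a bijection from $\QQ$ onto $\QQ^*$, because $|K|_r<1$. By
\eqref{eq:normal} and \eqref{eq:dom}, $L+W-\mu+r$ is then a bijection from $\DD$
onto $\HH$. If $s$ is real, $H_g(\theta,\alpha)$ is self-adjoint by
\eqref{eq:small} and the Kato--Rellich theorem. We have just shown that
$E_g(\theta,\alpha)-e^{-\theta}r$ lies in its resolvent set for every $r>0$. So
the simple eigenvalue $E_g(\theta,\alpha)$ is the infimum of its spectrum.
\end{proof}

\appendix

\section{Elementary Estimates}
\label{app}

For $h\in\hh$ let $\|h\|_\omega=\|h\|+\|\omega^{-1/2}h\|$, and let $a^\#$ stand
for $a$ or $a^*$. We use the standard bounds
\begin{equation}\label{eq:std}
\begin{split}
\|a^\#(h)(\Hf+1)^{-1/2}\|&\le\|h\|_\omega,\\
\|a^\#(h)a^\#(h')(\Hf+1)^{-1}\|&\le C\|h\|_\omega\|h'\|_\omega ,
\end{split}
\end{equation}
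see for instance \cite{FGS}. For annihilation operators they come from the
Schwarz inequality, and the other cases reduce to this one by the commutation
relations. We write $W_\infty=W$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item For $0\le n\le\infty$ the operator $W_n$ extends to a form, which is
analytic in $s$. As $s\to0$, both $\|W_n(L+1)^{-1}\|$ and $|W_n|_1$ tend to zero.
\item For each $s$, $|W_n-W|_1\to0$ as $n\to\infty$.
\item $\|J_n(k,u)\chi\|\le C\|\chi\|_1$ for all $\chi\in\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to work on $\HH$, since $\HH_n$ can be identified with the subspace
without photons below $\rho_n$. By Hypothesis \ref{hyp:V}(ii), $L$ and
$-\Delta+\Hf$ have equivalent graph norms and equivalent form norms. Together
with \eqref{eq:std}, applied for fixed $x$, this gives (c).

Multiply \eqref{eq:W} from the right by $(L+1)^{-1}$. The first bracket becomes a
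bounded analytic function of $s$ which vanishes at $s=0$. Here we use Hypothesis
\ref{hyp:V}(iv) and the boundedness of $x\inn{x}^{-1}$ and its derivatives. By
\eqref{eq:std}, the remaining terms of $W_n(L+1)^{-1}$ are linear or bilinear in
$1_{|k|\ge\rho_n}f_s$ and $1_{|k|\ge\rho_n}\widetilde f_s$, and continuous with
respect to $\|\cdot\|_\omega$. In this norm $f_s$ and $\widetilde f_s$ are
analytic and $O(g)$, by Hypothesis \ref{hyp:kappa}, and the cutoff can be removed
by dominated convergence. Hence $W_n(L+1)^{-1}$ is analytic, vanishes at $s=0$,
and converges in norm to $W(L+1)^{-1}$.

To pass to forms, let $T(s)$ be $W_n$ or $W_n-W$. For $\chi,\chi'\in\DD$ we have
$\inn{\chi',T(s)\chi}=\inn{T(\bar s)\chi',\chi}$, first for real $s$ and then for
all $s$ by the identity theorem. Apply the three lines theorem on
$0\le{\rm Re}\,z\le1$ to
\[
z\mapsto\inn{(L+1)^{-\bar z}\chi',\,T(s)(L+1)^{z-1}\chi},
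\]
where $\chi,\chi'$ have bounded spectral support for $L$. At $z=1/2$ this gives
\[
|T(s)|_1\le\max\big\{\|T(s)(L+1)^{-1}\|,\ \|T(\bar s)(L+1)^{-1}\|\big\}.
\]
This proves (b) and the bounds in (a). Finally, the form $W_n$ is locally bounded
in $s$ and has analytic matrix elements on the dense subspace $\DD$ of $\QQ$. It
is therefore analytic.
\end{proof}

\end{document}
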